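\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\numberwithin{equation}{section}

\begin{document}
\title[Radial fractional superharmonic functions]{A short proof of the compact embeddings for radial fractional super and sub harmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the interpolation inequality of Bellazzini and Georgiev for radial functions with a fractional derivative of constant sign, in the full range of exponents. The proof rests on an $L^2$ estimate on annuli, obtained by mollifying and by counting disjoint balls centred on a sphere. The same estimate yields their compact embedding and the existence of maximizers. Bessel functions, weighted inequalities and commutator estimates are not needed.
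\end{abstract}

\section{Introduction}

Let $\widehat{D^s\varphi}(\xi)=|\xi|^s\widehat\varphi(\xi)$, where $\widehat\varphi(\xi)=\int e^{-2\pi i x\cdot\xi}\varphi(x)\,dx$. For $0<r<S$ consider the Gagliardo--Nirenberg inequality
\begin{equation}\label{GN}
\|D^r\varphi\|_{L^p(\R^d)}\le C\,\|\varphi\|_{L^2(\R^d)}^{1-\theta}\,\|D^S\varphi\|_{L^2(\R^d)}^{\theta},
\qquad \frac1p=\frac12+\frac{r-\theta S}{d}.
\end{equation}
On the whole of $H^S(\R^d)$ it requires $p\ge2$. For $p=2$ it is H\"older's inequality on the Fourier side, with best constant $1$.

Bellazzini and Georgiev \cite{BG} studied \eqref{GN} on the cones
$$
H^{S,r}_{rad,\pm}(\R^d)=\{\varphi\in H^S(\R^d):\ \varphi \text{ is radial},\ \pm D^r\varphi\ge0\}
$$
of radial \emph{fractional superharmonic} and \emph{subharmonic} functions. They asked whether exponents $p<2$ become admissible there, and whether these cones embed compactly in $\dot H^r(\R^d)$. Both answers are affirmative, and the purpose of this note is to give a short proof. The main result is the following.

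\begin{thm}\label{thm:ineq}
Let $d\ge2$ and $\frac12<r<\min(\frac d2,S)$. Put $s=S-r$ and
\begin{equation}\label{p0}
p_0=\frac{d-2r+2s(d-1)}{2s(d-1)-(s-\frac12)(d-2r)}.
\end{equation}
Then $1<p_0<2$, and \eqref{GN} holds for all $\varphi\in H^{S,r}_{rad,+}(\R^d)$, with $C=C(r,S,p,d)$, whenever
\begin{equation}\label{range}
p_0<p\le\frac{2d}{d-2s}\quad\text{if } s<\frac d2,
\qquad\quad
p_0<p<\infty\quad\text{if } s\ge\frac d2.
\end{equation}
\end{thm}

The other two results concern compactness and maximizers.

\begin{thm}\label{thm:comp}
Let $d\ge2$ and $\frac12<r_0<\min(\frac d2,S)$. Every sequence in $H^{S,r_0}_{rad,+}(\R^d)$ that is bounded in $H^S(\R^d)$ has a subsequence converging to an element of this cone in $\dot H^r(\R^d)$, for all $0<r<S$.
\end{thm}

\begin{thm}\label{thm:max}
Let $d\ge2$ and $\frac12<r<\min(\frac d2,S)$. For $p=2$, the best constant in \eqref{GN} on $H^{S,r}_{rad,+}(\R^d)$ is attained and is smaller than $1$.
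\end{thm}

\begin{rem}
These statements contain Theorems 1.1--1.3 of \cite{BG}, where $r<S-\frac12$ (respectively $r_0<S-\frac12$) is also assumed. Changing $\varphi$ into $-\varphi$ gives the subharmonic case.
\end{rem}

In \cite{BG}, Theorem \ref{thm:ineq} is reduced to the inequality
\begin{equation}\label{riesz}
\|u\|_{L^p}\le C\,\big\||x|^{r-d}\star|u|\big\|_{L^2}^{1-\theta}\,\|D^su\|_{L^2}^{\theta}
\end{equation}
for radial $u$, which is Theorem 2.1 there. This in turn comes from a pointwise decay estimate, proved along the lines of De N\'apoli \cite{D}. The high frequencies of $u$ are bounded by means of Bessel functions. The low frequencies are bounded by a weighted convolution inequality, together with weighted $L^1$ bounds of the type found in \cite{R,MVS}. Compactness is then obtained with a fractional Leibniz rule.

Inequality \eqref{riesz} is also the case $q=1$, $\alpha=2r$ of an earlier theorem of Bellazzini, Ghimenti, Mercuri, Moroz and Van Schaftingen \cite[Theorem 1.4]{BGMMV}. That paper covers all $s>0$, shows that the range \eqref{range} is optimal for \eqref{riesz}, and also proves compactness. Its proof combines Ruiz's inequality \cite{R} with De N\'apoli's estimate if $s>\frac12$, and with Rubin's radial Stein--Weiss inequality if $s\le\frac12$. For $s\le1$, Mallick and Nguyen \cite{MN} give another proof, based on radial Caffarelli--Kohn--Nirenberg inequalities and again on \cite{R}. Thus we claim no novelty for the wider range of $r$. Our contribution is the proof.

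We keep the splitting of $u=D^r\varphi$ into low and high frequencies from \cite{D,BG}. The simplification comes from observing that \emph{the high frequencies need neither symmetry nor a pointwise bound}: Plancherel's identity is enough. For the low frequencies we use a compactly supported mollifier, so that only the mass of $u$ in a small ball has to be estimated. By symmetry, this is a small fraction of its mass in a large ball centred at the origin. The sign of $u$ controls the latter through one integration by parts. We obtain an $L^1$ and an $L^2$ bound on each dyadic annulus, and H\"older's inequality between the two gives exactly $p_0$.

The individual devices are classical. Balancing an $L^1$ bound for low frequencies against an $L^2$ bound for high ones goes back to Nash's inequality \cite{N}. See \cite{VS} for interpolation with Morrey norms and \cite{NS} for the use of dyadic annuli. Counting rotated balls is familiar from the compactness theory of symmetric functions \cite[Chapter 1]{W}, and Lemma \ref{lem:balls} below is a local form of the $L^1$ case of \cite[Lemma 5.1]{DD}.

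Apart from Plancherel's identity and H\"older's inequality, we use two textbook facts, valid for $s>0$ (see \cite[Chapter 1]{BCD}):
\begin{itemize}
\item (Sobolev) $H^s(\R^d)\subset L^p(\R^d)$ continuously if $2\le p<\infty$ and $\frac1p\ge\frac12-\frac sd$;
\item (Rellich) weak convergence in $H^s(\R^d)$ implies strong convergence in $L^2$ of every ball.
\end{itemize}

\section{An interpolation inequality for radial functions}

Throughout this section $d\ge2$, $s>0$ and $\frac12<r<\frac d2$. We write $B_t(x)$ for open balls, $B_R=B_R(0)$ and $A_R=B_{2R}\setminus B_R$. Implicit constants depend only on $d,r,s,p$. As in \cite{BCD}, $u\in\dot H^s(\R^d)$ means that $\widehat u\in L^1_{loc}$ and $|\xi|^s\widehat u\in L^2$. Such a $u$ lies in $L^\infty+L^2$. Set
$$
a=\frac d2-r>0,\qquad b=\frac{s(2r-1)}{2s+1}>0,\qquad
M(u)=\sup_{R>0}R^{-a}\int_{B_R}|u|\,dx.
$$
Since $(2s+1)(2a+2b)=d-2r+2s(d-1)$, formula \eqref{p0} reads
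\begin{equation}\label{p0ab}
p_0=\frac{2a+2b}{a+2b}\in(1,2).
\end{equation}

\begin{thm}\label{thm:mass}
Let $p$ satisfy \eqref{range} and let $\frac1p=\frac12+\frac{r-\theta(r+s)}d$. Then every radial $u\in\dot H^s(\R^d)$ with $M(u)<\infty$ satisfies
$$
\|u\|_{L^p}\lesssim M(u)^{1-\theta}\,\|D^su\|_{L^2}^{\theta}.
$$
\end{thm}

We prepare the proof with two lemmas. The first is the only place where symmetry is used.

\begin{lem}\label{lem:balls}
If $u$ is radial and $0<t\le|x|$, then
$$
\int_{B_t(x)}|u|\,dy\lesssim\Big(\frac t{|x|}\Big)^{d-1}\int_{B_{2|x|}}|u|\,dy.
$$
\end{lem}

\begin{proof}
There are $N\gtrsim(|x|/t)^{d-1}$ points $z\in 2t\mathbb Z^{d-1}$ with $|z|\le|x|$. The $N$ balls of radius $t$ centred at $(z,\sqrt{|x|^2-|z|^2})$ are disjoint and contained in $B_{2|x|}$. Each is the image of $B_t(x)$ under a rotation, so $|u|$ has the same integral over each of them as over $B_t(x)$.
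\end{proof}

The second is the usual construction of a mollifier of high order.

\begin{lem}\label{lem:moll}
There is $K\in C_c^\infty(B_1)$ such that, with $K_t(x)=t^{-d}K(x/t)$,
$$
\|u-K_t\star u\|_{L^2}\lesssim t^s\|D^su\|_{L^2}\qquad\text{for all } u\in\dot H^s(\R^d),\ t>0.
$$
\end{lem}

\begin{proof}
Take an integer $m\ge s$ and $\eta\in C_c^\infty(B_{1/m})$ with $\int\eta=1$, and define $K$ by $1-\widehat K=(1-\widehat\eta)^m$. Then $K$ is a linear combination of the first $m$ convolution powers of $\eta$, so $K\in C_c^\infty(B_1)$. Moreover $|1-\widehat K(\xi)|\lesssim\min(1,|\xi|)^m\le|\xi|^s$, and Plancherel's identity gives the claim.
\end{proof}

All the results of the paper follow from the next estimate.

\begin{prop}\label{prop:key}
Let $u\in\dot H^s(\R^d)$ be radial, with $M(u)\le1$ and $\|D^su\|_{L^2}\le1$. Then $\|u\|_{L^2}\lesssim1$ and
\begin{equation}\label{tail}
\int_{|x|\ge R}|u|^2\,dx\lesssim R^{-2b}\qquad\text{for all } R\ge1.
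\end{equation}
\end{prop}

\begin{proof}
Let $0<t\le1\le R$ and $v=K_t\star u$. For $x\in A_R$, Lemma \ref{lem:balls} gives
$$
|v(x)|\lesssim t^{-d}\int_{B_t(x)}|u|\lesssim t^{-1}R^{1-d}\int_{B_{4R}}|u|\lesssim t^{-1}R^{1-d+a}.
$$
By Fubini's theorem, $\int_{A_R}|v|\le\|K\|_{L^1}\int_{B_{3R}}|u|\lesssim R^a$. We multiply these two bounds, recall that $2a=d-2r$, and apply Lemma \ref{lem:moll} to $u-v$:
$$
\int_{A_R}|u|^2\le2\int_{A_R}|v|^2+2\|u-v\|_{L^2}^2\lesssim t^{-1}R^{1-2r}+t^{2s}.
$$
The choice $t=R^{-(2r-1)/(2s+1)}$ is allowed because $r>\frac12$, and it makes both terms equal to $R^{-2b}$. Summing over the annuli $A_{2^kR}$, $k\ge0$, we get \eqref{tail}.

Finally, on $B_1$ we have $|K\star u|\lesssim\int_{B_2}|u|\lesssim1$. Hence $\|u\|_{L^2(B_1)}\lesssim1$ by Lemma \ref{lem:moll} with $t=1$, and so $\|u\|_{L^2}\lesssim1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mass}]
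Let $u\neq0$. Replacing $u$ by $\lambda u(\mu x)$, with $\lambda,\mu>0$, multiplies $\|u\|_{L^p}$, $M(u)$ and $\|D^su\|_{L^2}$ by
$$
\lambda\mu^{-d/p},\qquad\lambda\mu^{-r-d/2},\qquad\lambda\mu^{s-d/2}
$$
respectively. By the choice of $\theta$ the inequality is unchanged, so we may assume $M(u)=\|D^su\|_{L^2}=1$. Then $\|u\|_{H^s}\lesssim1$ by Proposition \ref{prop:key}, and the Sobolev embedding settles the case $p\ge2$.

Let $p_0<p<2$. For $R\ge1$, H\"older's inequality, \eqref{tail} and \eqref{p0ab} give
\begin{align*}
\int_{A_R}|u|^p&\le\Big(\int_{A_R}|u|\Big)^{2-p}\Big(\int_{A_R}|u|^2\Big)^{p-1}\\
&\lesssim R^{a(2-p)-2b(p-1)}=R^{-(a+2b)(p-p_0)}.
\end{align*}
This is summable over $R=1,2,4,\dots$. Since also $\|u\|_{L^p(B_1)}\lesssim\|u\|_{L^2}\lesssim1$, we conclude that $\|u\|_{L^p}\lesssim1$.
\end{proof}

\begin{rem}
Theorem \ref{thm:mass} contains \eqref{riesz}. Indeed, on $B_R$ one has $|x|^{r-d}\star|u|\ge(2R)^{r-d}\int_{B_R}|u|$. Taking the $L^2(B_R)$ norm gives $M(u)\lesssim\||x|^{r-d}\star|u|\|_{L^2}$, a bound already noted in \cite{BGMMV}. It remains to observe that $\theta\le1$ in the range \eqref{range}.
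\end{rem}

\section{Proof of Theorem \ref{thm:ineq}}

Let $\varphi\in H^{S,r}_{rad,+}(\R^d)$ and $u=D^r\varphi\ge0$. Fix a nonnegative $\chi\in C_c^\infty(\R^d)$ equal to $1$ on $B_1$, and put $\chi_R(x)=\chi(x/R)$. Then
$$
\int_{B_R}|u|\le\int_{\R^d}\chi_R\,D^r\varphi=\int_{\R^d}\varphi\,D^r\chi_R\le R^{\frac d2-r}\|D^r\chi\|_{L^2}\|\varphi\|_{L^2},
$$
that is,
\begin{equation}\label{mass}
M(D^r\varphi)\lesssim\|\varphi\|_{L^2}.
\end{equation}
The function $u$ is radial, $D^su=D^S\varphi$, and $\theta\le1$ in the range \eqref{range}. Hence \eqref{GN} follows from Theorem \ref{thm:mass} and \eqref{mass}. The bounds $1<p_0<2$ are in \eqref{p0ab}. \qed

\section{Proof of Theorem \ref{thm:comp}}

Passing to a subsequence, let $\varphi_n\rightharpoonup\varphi$ in $H^S(\R^d)$. The cone $H^{S,r_0}_{rad,+}(\R^d)$ is closed and convex, so it contains $\varphi$. Put $f_n=\varphi_n-\varphi$.

Since $D^{r_0}f_n\rightharpoonup0$ in $H^{S-r_0}(\R^d)$, Rellich's theorem gives $D^{r_0}f_n\to0$ in $L^2(B_R)$ for each $R$. Outside $B_R$ we apply \eqref{mass} and \eqref{tail}, with $r=r_0$ and $s=S-r_0$, to $D^{r_0}\varphi_n$ and to $D^{r_0}\varphi$. This yields
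$$
\limsup_{n\to\infty}\|D^{r_0}f_n\|_{L^2(\R^d)}\lesssim R^{-b}\sup_n\|\varphi_n\|_{H^S}\qquad\text{for all } R\ge1.
$$
Letting $R\to\infty$, we find $\|D^{r_0}f_n\|_{L^2}\to0$.

Any $r\in(0,S)$ can be written as $r=\tau r_0+(1-\tau)r_1$ with $0<\tau\le1$ and $r_1\in\{0,S\}$. By H\"older's inequality on the Fourier side,
$$
\|D^rf_n\|_{L^2}\le\|D^{r_0}f_n\|_{L^2}^{\tau}\,\|D^{r_1}f_n\|_{L^2}^{1-\tau}\to0,
$$
which completes the proof. \qed

\section{Proof of Theorem \ref{thm:max}}

Let $C_*\le1$ be the best constant. Since $r<\frac d2$, the function with Fourier transform $|\xi|^{-r}e^{-\pi|\xi|^2}$ belongs to $H^{S,r}_{rad,+}(\R^d)$, so $C_*>0$. By scaling there is a sequence in the cone with
$$
\|\varphi_n\|_{L^2}=\|D^S\varphi_n\|_{L^2}=1,\qquad\|D^r\varphi_n\|_{L^2}\to C_*.
$$
By Theorem \ref{thm:comp}, a subsequence converges to some $\varphi$ in the cone, weakly in $H^S$ and strongly in $\dot H^r$. Then $\|D^r\varphi\|_{L^2}=C_*$, while $\|\varphi\|_{L^2}\le1$ and $\|D^S\varphi\|_{L^2}\le1$. Thus $\varphi$ is a nonzero maximizer.

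We conclude as in \cite{BG}. If $C_*=1$, then $\varphi$ gives equality in H\"older's inequality
$$
\int|\xi|^{2r}|\widehat\varphi|^2\,d\xi\le\Big(\int|\widehat\varphi|^2\,d\xi\Big)^{1-\frac rS}\Big(\int|\xi|^{2S}|\widehat\varphi|^2\,d\xi\Big)^{\frac rS}.
$$
So $|\xi|^{2S}|\widehat\varphi|^2$ is a constant multiple of $|\widehat\varphi|^2$, and $\widehat\varphi$ vanishes almost everywhere outside a sphere. This contradicts $\varphi\ne0$. \qed

\end{document}
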